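# Jacobi–Trudi determinants of arithmetic progressions over finite fields: the complete distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every partition whose parts form an arithmetic progression, we determine the distributions of the determinant and of the rank of its Jacobi–Trudi matrix over a finite field. In particular, we prove the two conjectures of Dwivedi, Blasiak and Grinberg on shifted staircases. These results follow from exact formulas for the rank and determinant of a matrix made of any rectangular array of independent random Toeplitz blocks. We also treat skew shapes bounded by two arithmetic progressions, and we show that arithmetic progressions are extremal among all partitions.

## 1. Introduction

Let $\mathbb F=\mathbb F_q$ and $t=1/q$, and write
$$(y)_r=\prod_{i=0}^{r-1}(1-yt^i),\qquad\text{so that}\qquad (t)_r=\prod_{i=1}^r(1-q^{-i}).$$
Let $h_1,h_2,\dots$ be independent uniform elements of $\mathbb F$, with $h_0=1$ and $h_i=0$ for $i<0$. For a partition $\lambda$ with $k$ parts and $\mu\subseteq\lambda$, put
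$$J(\lambda/\mu)=(h_{\lambda_i-\mu_j-i+j})_{i,j=1}^k,\qquad s_{\lambda/\mu}=\det J(\lambda/\mu).$$
We omit $\mu$ when it is empty. Our main objects are the partitions
$$\lambda_i=p+(k-i)(d-1)\quad(1\le i\le k),\qquad p,d,k\ge1. \tag{1}$$

### Previous results

Anzis, Chen, Gao, Kim, Li and Patrias [1] proved that $\Pr(s_\lambda=0)\ge t$ for nonempty $\lambda$, with equality for hooks, rectangles and staircases. They proved $\Pr(s_\lambda=0)=t+O_\lambda(t^2)$ and conjectured the upper bound $1-(t)_k$. They also treated the nonzero values for hooks and rectangles.

Dwivedi, Blasiak and Grinberg [7] studied (1) for $d\ge2$; their $n$ is our $d-1$. Their main theorem is
$$\Pr(s_\lambda=0)=1-(t)_{d-1}\qquad\text{for }p<d\le k.$$
They also settled the case $k<d$. For the remaining case $p,k\ge d$, they conjectured the value $1-(t)_d$, both for $\lambda$ and for its conjugate [7, Conjectures 3.3 and 5.3]. I know of no earlier proof of these conjectures.

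Daykin [6] found the rank distribution of a single random Hankel, or equivalently Toeplitz, matrix. For $q=2$, Cherly treated stacks of two or three such matrices and further special cases, and conjectured the number of stacks of full row rank [4, 5]. Eberly and Hovinen [8] gave bounds for the nullity of random block Hankel matrices.

### New results

Let $\mathbf m=(m_1,\dots,m_a)$ and $\mathbf n=(n_1,\dots,n_b)$ be lists of nonnegative integers. The *mosaic matrix* $T(\mathbf m,\mathbf n)$ is the block matrix whose $(i,j)$ block is a uniformly random $m_i\times n_j$ Toeplitz matrix, all blocks being independent. Put
$$|\mathbf n|=\sum_j n_j,\qquad \sigma(\mathbf n)=\sum_{i<j}\min(n_i,n_j).$$
Every character $\chi$ of $\mathbb F^\times$, including the trivial one, is extended by $\chi(0)=0$.

For the partition (1), write $p=d\ell+\rho$ with $0\le\rho<d$. For $0\le j<d$ define
$$k_j=\Big\lceil\frac{k-j}{d}\Big\rceil,\qquad n_j=\begin{cases}k_j,&j\ne\rho,\\ \min(k_\rho,\ell),&j=\rho.\end{cases}$$
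For this list $\mathbf n$, put $D=|\mathbf n|$, $g=\gcd(\mathbf n)$ and $\omega=D+\sigma(\mathbf n)$. The number of positive $n_j$ is
$$r=\begin{cases}\min(k,d),&p\ge\min(k,d),\\ \min(k,d)-1,&p<\min(k,d).\end{cases} \tag{2}$$
Let $\varepsilon$ be the sign of the permutation that sorts $0,\dots,k-1$ by residue modulo $d$, keeping each residue class increasing.

**Theorem 1.** *For every partition (1), the following hold.*

*(a) $\Pr(s_\lambda=0)=1-(t)_r$.*

*(b) For every $x\in\mathbb F^\times$,*
$$\Pr(s_\lambda=x)=\frac{(t)_r}{q-1}\sum_{\chi^g=1}\chi(\varepsilon x)\,t^{\omega(1-1/\operatorname{ord}\chi)}.$$

*(c) The nullity of $J(\lambda)$ has the same distribution as the nullity of $T((D),\mathbf n)$. It is therefore given by Theorem 2, after sorting $\mathbf n$ and deleting zeros.*

Part (a) contains the main theorem of [7] and proves its Conjecture 3.3. Conjugating $\lambda$ preserves the distribution of $s_\lambda$ [7, Theorem 4.1], so Conjecture 5.3 follows too.

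By (b), the nonzero values are equally likely exactly when $\gcd(g,q-1)=1$. For example, if $q$ is odd and $\eta$ is the quadratic character, then
$$\Pr(s_{(7,6,5,4)}=x)=t(1-t^2)\bigl(1+t^3\eta(-x)\bigr)\qquad(x\ne0).$$

To state the rank formula, define
$$G_N(u;y)=(y)_N\prod_{1\le i<j\le N}\frac{1-t^{j-i}u_j/u_i}{1-t^{j-i-1}u_j/u_i}\ \prod_{i=1}^N\frac1{(1-t^{i-1}yu_i)(1-t^{N-i}/u_i)}.$$
We expand it as a power series in
$$w_0=yu_1,\qquad w_i=u_{i+1}/u_i\quad(1\le i<N),\qquad w_N=1/u_N. \tag{3}$$
Square brackets denote coefficient extraction.

**Theorem 2.** *Let $m_1\ge\dots\ge m_a\ge1$ and $n_1\ge\dots\ge n_b\ge1$. The sums $|\mathbf m|$ and $|\mathbf n|$ may differ. Put $N=a+b$ and $\alpha=(-m_a,\dots,-m_1,n_1,\dots,n_b)$. Then*
$$\sum_{c\ge0}\Pr\bigl(\dim\ker T(\mathbf m,\mathbf n)=c\bigr)\,y^c=[u^\alpha]\,G_N(u;y).$$

For $q=2$, $\mathbf m=(5,5)$ and $\mathbf n=(4)$, this gives $648$ matrices of rank $3$, in agreement with [4].

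When $|\mathbf m|=|\mathbf n|$, let $P(\mathbf m,\mathbf n)$ be the probability that $T(\mathbf m,\mathbf n)$ is nonsingular. Theorem 2 computes it. The next theorem then gives the whole distribution of the determinant, by Fourier inversion on $\mathbb F^\times$.

**Theorem 3.** *Let $|\mathbf m|=|\mathbf n|=k$.*

*(a) If $\mathbf n$ has $b$ positive entries, then $P((k),\mathbf n)=(t)_b$.*

*(b) Let $\chi$ have order $e$. If $e$ divides every $m_i$ and every $n_j$, then*
$$\mathbb E\,\chi(\det T(\mathbf m,\mathbf n))=t^{(1-1/e)(k+\sigma(\mathbf m)+\sigma(\mathbf n))}\,P(\mathbf m/e,\mathbf n/e).$$
*Otherwise this expectation is $0$.*

**Theorem 4.** *Let $\lambda$ be as in (1) and let $\mu_i=(k-i)(d'-1)$, where $d'\ge1$. Put $a=d'/\gcd(d,d')$, $b=d/\gcd(d,d')$ and $N=a+b$. Assume $k\ge\max(a,b)$ and $p>d'(k-1)$.*

*After fixed row and column permutations, $J(\lambda/\mu)$ is distributed as $T(\mathbf m,\mathbf n)$, where $\mathbf m$ and $\mathbf n$ divide $k$ as equally as possible into $a$ and $b$ parts. Thus Theorems 2 and 3 give its exact rank and determinant distributions.*

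*For fixed $q,d,d',c$, the probability of nullity $c$ converges exponentially fast as $k\to\infty$ to a number $\pi_N(c)$, where*
$$\sum_{c\ge0}\pi_N(c)y^c=(t)_{N-1}\,(y)_N\sum_{c\ge0}\left(\frac{(t^N)_c}{(t)_c}\right)^2y^c. \tag{4}$$
*In particular, $\Pr(s_{\lambda/\mu}=0)\to1-(t)_{a+b-1}$.*

For finite $k$ the answer need not be a product $(t)_r$. For $(d,d',k)=(3,2,4)$, the nonvanishing probability is $(1-t)(1-t^2)(1-t^3-t^4+t^5)$.

Finally, Theorem 1(a) is an equality case of a bound for all partitions.

**Theorem 5.** *Let $\lambda$ have $k\ge1$ parts, smallest part $p$, and Durfee size $D=\max\{i:\lambda_i\ge i\}$. Let $d\ge1$ satisfy $\lambda_i-\lambda_{i+1}\ge d-1$ for all $i<k$, and define $r$ by (2). Then*
$$1-(t)_r\le\Pr(s_\lambda=0)\le t+t^2+\dots+t^D.$$

The case $d=1$ of the lower bound is the bound of [1]. The upper bound exceeds the conjectured bound $1-(t)_k$ by at most
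$$\sum_{1\le i<j}t^{i+j}=\frac{t^3}{(1-t)(1-t^2)},$$
uniformly in $\lambda$. We do not prove that conjecture of [1] in full.

**Methods.** Section 3 uses the Hermite–Padé elimination of Beckermann and Labahn [3]. The resulting Markov chain is related to the battery-discharge model of Vielhaber and Canales [11]. Section 4 is modelled on the Hall algebra of the projective line, as developed by Kapranov [9] and Baumann–Kassel [2], and on Hall–Littlewood straightening [10, III.2]. Everything needed from these methods is proved below.

Throughout, $\mathcal O=\mathbb F[[z]]$. A uniform element of $\mathcal O$ has independent uniform coefficients, and similarly for $z\mathcal O$ and $1+z\mathcal O$.

## 2. Reduction of Theorem 1 to mosaic matrices

**Proposition 6.** *For the partition (1), there is a random matrix $T$, distributed as $T((D),\mathbf n)$, such that*
$$\dim\ker J(\lambda)=\dim\ker T,\qquad s_\lambda=\varepsilon(-1)^v\det T,$$
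*where $v$ is a fixed multiple of $g$.*

*Proof.* Reversing both rows and columns turns $J(\lambda)$ into $(h_{p+di-j})_{0\le i,j<k}$ without changing its determinant. Put
$$F_j=\sum_{i\ge0}h_{\rho-j+di}\,z^i\qquad(0\le j<d).$$
These series are independent. The series $F_j$ is uniform in $\mathcal O$ for $j<\rho$, in $1+z\mathcal O$ for $j=\rho$, and in $z\mathcal O$ for $j>\rho$. For $0\le s<k_j$, column $j+ds$ lists the coefficients of $z^\ell,\dots,z^{\ell+k-1}$ in $z^sF_j$.

Set $F_{-1}=1$ and $k_{-1}=\ell$. Let $M$ be the square matrix whose columns are the coefficient vectors of
$$z^sF_j\bmod z^{\ell+k}\qquad(-1\le j<d,\ 0\le s<k_j),$$
ordered first by $j$ and then by $s$. Its first $\ell$ columns are $1,z,\dots,z^{\ell-1}$. Hence $\det M=\varepsilon s_\lambda$, and $M$ has the same nullity as $J(\lambda)$.

If $\ell\ge k_\rho$, leave $M$ unchanged and put $\widetilde F_j=F_j$ and $v=0$.

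If $\ell<k_\rho$, divide every column by $F_\rho$. This is left multiplication by a unitriangular matrix. Then exchange the blocks $-1$ and $\rho$. The determinant is multiplied by $(-1)^v$, where
$$v=\ell k_\rho+(\ell+k_\rho)\sum_{0\le j<\rho}n_j.$$
Here $\ell=n_\rho$, so $g\mid v$. The blocks $0,\dots,d-1$ now come from $\widetilde F_\rho=1/F_\rho$ and $\widetilde F_j=F_j/F_\rho$ for $j\ne\rho$. Inversion preserves the uniform measure on $1+z\mathcal O$, and multiplication by a unit preserves the uniform measures on $\mathcal O$ and $z\mathcal O$. So $(\widetilde F_j)$ has the same joint distribution as $(F_j)$.

In both cases the first $H=\max(\ell,k_\rho)$ columns are $1,z,\dots,z^{H-1}$. Delete these columns and the first $H$ rows. What remains is a $D\times D$ matrix $T$ with Toeplitz blocks of widths $n_0,\dots,n_{d-1}$.

Block $j$ uses only coefficients of $\widetilde F_j$ of index at least $H-n_j+1$. The numbers $k_0,\dots,k_{d-1}$ are weakly decreasing and differ by at most $1$. Therefore $H-n_j+1$ is at least $0$ for $j<\rho$, and at least $1$ for $j\ge\rho$. All the coefficients used are thus independent and uniform. ∎

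*Proof of Theorem 1, given Theorem 3.* Part (c) is contained in Proposition 6, and (a) follows from Theorem 3(a). Let $\chi$ have order $e$. By Theorem 3,
$$\mathbb E\chi(s_\lambda)=\begin{cases}\chi(\varepsilon)\,t^{\omega(1-1/e)}(t)_r,&e\mid g,\\0,&e\nmid g,\end{cases}$$
since $\chi(-1)^v=1$ when $e\mid g$. Substitute this into
$$\Pr(s_\lambda=x)=\frac1{q-1}\sum_\chi\chi(x)^{-1}\,\mathbb E\chi(s_\lambda)$$
and replace $\chi$ by $\chi^{-1}$ to obtain (b). ∎

## 3. The determinant: proof of Theorem 3

Fix $\chi$ of order $e$ and put $\Delta(\mathbf m,\mathbf n)=\mathbb E\chi(\det T(\mathbf m,\mathbf n))$.

Multiplying a block row or block column of size $s$ by $\gamma\in\mathbb F^\times$ preserves the distribution and multiplies the determinant by $\gamma^s$. So $\Delta=0$ unless $e$ divides all block sizes. If $e$ does divide them, permuting blocks does not change $\chi(\det T)$. We may therefore assume that all sizes are positive multiples of $e$ and that $m_1=\max_i m_i$. Write $\mathbf m'=(m_2,\dots,m_a)$.

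### 3.1. Eliminating the first block row

Choose a multiple $\ell$ of $e$ with $\ell\ge\max_j n_j$. Put $n_0=\ell$, $M=\ell+m_1$ and $F_0=1$. Let $F_1,\dots,F_b$ be independent and uniform in $\mathcal O$.

Let $\mathbf e_0,\dots,\mathbf e_b$ be the standard basis of $\mathbb F[z]^{b+1}$, and let $L:\mathbb F[z]^{b+1}\to\mathcal O$ be the $\mathbb F[z]$-linear map with $L(\mathbf e_j)=F_j$. Let $V$ be the $\mathbb F$-space with basis $z^s\mathbf e_j$ for $0\le j\le b$ and $0\le s<n_j$, ordered by $j$ and then by $s$.

Consider the square matrix whose rows are the following linear forms on $V$:

- first, $\phi_i(f)=[z^i]L(f)$ for $0\le i<M$;
- then, for each $2\le i\le a$, the forms $f\mapsto\psi_i(z^sf)$ for $s=m_i-1,\dots,0$.

Here the $\psi_i$ vanish on $\mathbb F[z]\mathbf e_0$. On all other monomial vectors they take uniform values, independent of each other and of the $F_j$. The matrix has the form $\left(\begin{smallmatrix}I_\ell&*\\0&T\end{smallmatrix}\right)$, with $T$ distributed as $T(\mathbf m,\mathbf n)$.

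We eliminate $\phi_0,\dots,\phi_{M-1}$ in turn. Before step $i$ we have vectors $f_0,\dots,f_b\in\mathbb F[z]^{b+1}$ and *heights* $\nu_0,\dots,\nu_b\ge0$ with these properties:

1. The $f_j$ are linearly independent over $\mathbb F(z)$, and $L(f_j)\in z^i\mathcal O$.
2. The vectors $z^sf_j$ with $0\le s<\nu_j$ form a basis of $V\cap\ker\phi_0\cap\dots\cap\ker\phi_{i-1}$.
3. Coordinate $0$ of $f_j$ has degree at most $\ell-\nu_j$.

Initially $f_j=\mathbf e_j$ and $\nu_j=n_j$.

At step $i$, compute the *residuals* $c_j=\phi_i(f_j)$. Among the indices with $c_j\ne0$, choose a *pivot* $\pi$ of greatest height. Break ties in favour of the previous pivot, and then in favour of the smallest index.

If $\nu_\pi=0$, then $\phi_i$ vanishes on the space in property 2. In that case $\det T=0$, and we say that the process *fails*. Otherwise perform
$$f_j\leftarrow f_j-\frac{c_j}{c_\pi}f_\pi\quad(j\ne\pi),\qquad\text{and then}\qquad f_\pi\leftarrow zf_\pi,\quad \nu_\pi\leftarrow\nu_\pi-1. \tag{5}$$
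Since $c_j\ne0$ implies $\nu_j\le\nu_\pi$, properties 1–3 are preserved.

A pivot always exists. At step $0$ it is $0$, with residual $1$. At each later step, the previous pivot has the same nonzero residual as before.

The first operation in (5) changes the basis in property 2 by a matrix of determinant $1$. Afterwards, the row $\phi_i$ has a single nonzero entry on this basis, namely $c_\pi$ in column $f_\pi$. Expanding along that row contributes the factor
$$(-1)^{\nu_0+\dots+\nu_{\pi-1}}c_\pi.$$

Call the sequence of pivots the *path*, and call a maximal stretch of equal pivots a *run*. The displayed factor is constant during a run, and it equals $1$ in the first run. Thus, if the process does not fail,
$$\det T=\xi_1^{l_1}\cdots\xi_s^{l_s}\det T'. \tag{6}$$
Here $l_1,\dots,l_s$ are the lengths of the runs after the first, and $\xi_1,\dots,\xi_s$ are their factors. The matrix $T'$ consists of the remaining rows evaluated on the final basis.

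**Lemma 7.** *Conditional on any $F_1,\dots,F_b$ for which the process does not fail, $T'$ is distributed as $T(\mathbf m',\nu)$, where $\nu$ is the list of final heights.*

*Proof.* Fix $2\le i\le a$. The blocks coming from $\psi_i$ are Toeplitz, with entries $\psi_i(z^sf_j)$ for $\nu_j>0$ and $0\le s\le\nu_j+m_i-2$. It suffices to show that these vectors $z^sf_j$ are linearly independent modulo $\mathbb F[z]\mathbf e_0$.

Suppose a linear combination of them equals $C(z)\mathbf e_0$. By property 3, $\deg C\le\ell+m_i-2<M$. By property 1, $C=L(C\mathbf e_0)\in z^M\mathcal O$. Hence $C=0$, and property 1 shows that the combination is trivial. ∎

**Lemma 8.** *At a step $i\ge1$, let $\pi$ be the previous pivot. Conditional on all coefficients of $F_1,\dots,F_b$ of degree less than $i$, the residuals $c_j$ with $j\ne\pi$ are independent and uniform.*

*Proof.* We claim that $f_\pi(0)=0$, and that the vectors $f_j(0)$ with $j\ne\pi$ form a basis of
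$$H=\Big\{x\in\mathbb F^{b+1}:\sum_jx_jF_j(0)=0\Big\}.$$
This holds after step $0$. A later step that keeps the pivot changes no constant term. A step with a new pivot $\pi'$ subtracts multiples of $f_{\pi'}(0)$ from the other basis vectors. It also replaces $f_\pi(0)$ by a nonzero multiple of $f_{\pi'}(0)$, and then replaces $f_{\pi'}(0)$ by zero. This proves the claim.

The current $f_j$ are determined by the coefficients on which we condition, and
$$c_j=\sum_{l=1}^b f_j(0)_l\,[z^i]F_l+\text{terms determined by those coefficients}.$$
Since $F_0=1$, deleting coordinate $0$ is an isomorphism $H\to\mathbb F^b$. So $(c_j)_{j\ne\pi}$ is an invertible affine function of the uniform vector $([z^i]F_l)_{l=1}^b$. ∎

Lemma 8 gives the following transition rule. Suppose that exactly $U$ indices have height greater than that of the previous pivot. List them by decreasing height, and then by increasing index.

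> The $j$-th of these indices becomes the pivot with probability $(1-t)t^{j-1}$, and its residual is then uniform in $\mathbb F^\times$. The previous pivot is kept with probability $t^U$.

These probabilities depend only on the earlier pivots. Hence, conditional on the whole path, the $\xi_j$ in (6) are independent and uniform in $\mathbb F^\times$. Lemma 7 also gives
$$P(\mathbf m,\mathbf n)=\sum_{\text{paths}}\Pr(\text{path})\,P(\mathbf m',\nu), \tag{7}$$
where the sum is over paths of length $M$ that do not fail.

### 3.2. Proof of (a)

Here $a=1$. The matrix is nonsingular exactly when all heights reach zero without failure. Let $\kappa$ count the indices of positive height other than the most recent pivot. After step $0$ we have $\kappa=b$.

If the previous pivot has positive height, the next step cannot fail and leaves $\kappa$ unchanged. If it has height zero, the next step fails with probability $t^\kappa$, and otherwise lowers $\kappa$ by one. When all heights are zero, $\kappa=0$.

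By induction on the total height, the probability of success from any state is $(t)_\kappa$. This proves (a).

### 3.3. Proof of (b)

We use induction on $a$. The case $a=0$ is the empty matrix.

For uniform $\xi\in\mathbb F^\times$, the expectation $\mathbb E\chi(\xi)^l$ is $1$ if $e\mid l$ and $0$ otherwise. Since $e\mid M$, equation (6) and Lemma 7 give
$$\Delta(\mathbf m,\mathbf n)=\sum\Pr(\text{path})\,\Delta(\mathbf m',\nu), \tag{8}$$
where the sum is over nonfailing paths all of whose run lengths are divisible by $e$. These are exactly the paths obtained by repeating $e$ times each step of a nonfailing path for the data $(\mathbf m/e,\mathbf n/e,\ell/e)$. Call the latter the *short path*.

Consider one group of $e$ steps, which lowers the height of $\pi$ from $es$ to $e(s-1)$. Its first step has the same probability as the corresponding step of the short path. All other heights are multiples of $e$. So each of the remaining $e-1$ steps has probability $t^U$, where
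$$U=\#\{j\ne\pi:\nu_j\ge es\}.$$
During this group, $\sigma$ of the list of heights decreases by exactly $eU$. Its initial value is $\sigma(\ell,n_1,\dots,n_b)=k+\sigma(\mathbf n)$. Therefore
$$\Pr(\text{path})=t^{(1-1/e)(k+\sigma(\mathbf n)-\sigma(\nu))}\Pr(\text{short path}).$$

Since $m_1$ is largest, $\sigma(\mathbf m)=k-m_1+\sigma(\mathbf m')$. The induction hypothesis therefore gives
$$\Delta(\mathbf m',\nu)=t^{(1-1/e)(\sigma(\mathbf m)+\sigma(\nu))}P(\mathbf m'/e,\nu/e).$$
Substitute the last two formulas into (8). The terms $\sigma(\nu)$ cancel, and (7) applied to the short paths gives (b). ∎

**Remark.** Let $\mathbf n$ have $b$ positive entries with sum $k$. Append $s$ independent uniform columns to $T((k+s),\mathbf n)$ and apply (a). It follows that $T((k+s),\mathbf n)$ has rank $k$ with probability $(t)_{b+s}/(t)_s$. For $q=2$ this is the formula conjectured in [5].

## 4. The rank: proof of Theorem 2

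We define a function $\Phi$ on all of $\mathbb Z^N$ that extends the left side of the theorem. We then show that $\Phi(\alpha)$ and $[u^\alpha]G_N$ satisfy the same recurrence and the same boundary condition.

### 4.1. The function $\Phi$

Put $K=\mathbb F((z))$ and $R=\mathbb F[z^{-1}]$, so that $K=z\mathcal O\oplus R$. Fix $0<y<1$. For $Z\in GL_N(K)$, define the finite-dimensional $\mathbb F$-space
$$\mathcal K(Z)=\{v\in(z^{-1}R)^N:Zv\in\mathcal O^N\},$$
and put $\varphi(Z)=y^{\dim\mathcal K(Z)}$. The function $\varphi$ is invariant under left multiplication by $GL_N(\mathcal O)$ and under right multiplication by $GL_N(R)$.

Let $U$ be upper unitriangular, with entries above the diagonal independent and uniform in $z\mathcal O$. For $\alpha\in\mathbb Z^N$, put
$$z^\alpha=\operatorname{diag}(z^{\alpha_1},\dots,z^{\alpha_N}),\qquad \Phi(\alpha)=\mathbb E\varphi(z^\alpha U).$$
If $\alpha$ is weakly decreasing, then $z^\alpha Uz^{-\alpha}\in GL_N(\mathcal O)$. Hence
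$$\Phi(\alpha)=\varphi(z^\alpha)=y^{\sum_i\max(\alpha_i,0)}\qquad(\alpha_1\ge\dots\ge\alpha_N). \tag{9}$$

**Lemma 9.** *For the vector $\alpha$ in Theorem 2, $\Phi(\alpha)=\mathbb E\,y^{\dim\ker T(\mathbf m,\mathbf n)}$.*

*Proof.* Using blocks of sizes $a$ and $b$, write
$$U=\begin{pmatrix}U_1&0\\0&U_2\end{pmatrix}\begin{pmatrix}I&Y\\0&I\end{pmatrix}.$$
The entries of $Y$ are independent and uniform in $z\mathcal O$. The vector $\alpha$ is weakly decreasing within each block. So conjugating the first factor by $z^\alpha$ gives an element of $GL_N(\mathcal O)$, and we may discard that factor.

Put $x=z^\alpha v$, so that $x_i\in z^{\alpha_i-1}R$. For $j>a$, the condition defining $\mathcal K$ says that $x_j$ is a polynomial of degree less than $\alpha_j$. For $i\le a$, it says that
$$x_i+\sum_{j>a}z^{\alpha_i-\alpha_j}Y_{ij}x_j\in\mathcal O.$$
Such an $x_i$ exists exactly when the coefficients of $z^{\alpha_i},\dots,z^{-1}$ in the sum vanish, and it is then unique.

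The matrix of these linear conditions has Toeplitz blocks of size $(-\alpha_i)\times\alpha_j$. The diagonals of block $(i,j)$ are the coefficients of $z,\dots,z^{\alpha_j-\alpha_i-1}$ in $Y_{ij}$. This matrix is distributed as $T(\mathbf m,\mathbf n)$ with its block rows in reverse order. ∎

### 4.2. The recurrence

Fix $i<N$. Write $\Phi(r,s)$ for the value of $\Phi$ when $(\alpha_i,\alpha_{i+1})=(r,s)$, the other entries being fixed.

**Lemma 10.** *For $r<s$,*
$$\Phi(r,s)=t^{s-r-1}\Phi(s,r)+(1-t)\sum_{v=1}^{s-r-1}t^{v-1}\Phi(r+v,s-v). \tag{10}$$

*Proof.* Embed $GL_2$ in rows and columns $i,i+1$, and put $X(f)=\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$. Let $\mathcal N$ be the group of upper unitriangular matrices whose $(i,i+1)$ entry is zero. It is normalized by this $GL_2$.

We have $U=X(f)U'$, where $f\in z\mathcal O$ and $U'\in\mathcal N(z\mathcal O)$ are independent and uniform. For $Z\in GL_2(K)$, put
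$$\Psi(Z)=\mathbb E\,\varphi\bigl(\operatorname{diag}(z^{\alpha_1},\dots,z^{\alpha_{i-1}},Z,z^{\alpha_{i+2}},\dots,z^{\alpha_N})\,U'\bigr).$$
Clearly $\Psi$ is left invariant under $GL_2(\mathcal O)$.

It is also right invariant under $GL_2(R)$. Indeed, every element of $\mathcal N(K)$ factors uniquely in $\mathcal N(z\mathcal O)\mathcal N(R)$: solve along successive diagonals, using $K=z\mathcal O\oplus R$. So the class of $U'$ is distributed according to the unique invariant probability measure on $\mathcal N(K)/\mathcal N(R)$. Conjugation by $\gamma\in GL_2(R)$ preserves this measure. Now write $\gamma U'=(\gamma U'\gamma^{-1})\gamma$ and use the right invariance of $\varphi$.

We have $\Phi(r,s)=\mathbb E\Psi(Z_f)$, where $Z_f=\operatorname{diag}(z^r,z^s)X(f)$. By right invariance, only the class of $f$ modulo $R$ matters. Let $v\ge1$ be the valuation of $f$.

The event $v\ge s-r$ has probability $t^{s-r-1}$. On this event a row operation over $\mathcal O$ removes the off-diagonal entry of $Z_f$. Thus
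$$\Psi(Z_f)=\Psi(\operatorname{diag}(z^r,z^s))=\Psi(\operatorname{diag}(z^s,z^r))=\Phi(s,r).$$
The last equality holds because, for the order $(s,r)$, the off-diagonal entry can always be removed.

Each value $v<s-r$ has probability $(1-t)t^{v-1}$. For such $v$, use the identity
$$\begin{pmatrix}1&0\\-z^{s-r}/f&1\end{pmatrix}Z_f\begin{pmatrix}0&1\\1&0\end{pmatrix}=\operatorname{diag}(z^rf,-z^s/f)\,X(1/f).$$
It gives $\Psi(Z_f)=\Psi\bigl(\operatorname{diag}(z^{r+v},z^{s-v})X(1/f)\bigr)$. Conditional on $v$, the element $1/f$ is uniform in $z^{-v}\mathcal O^\times$, so its class in $K/R\cong z\mathcal O$ is uniform. The conditional expectation is therefore $\Phi(r+v,s-v)$. ∎

Equations (9) and (10) determine $\Phi$. Indeed, every vector on the right of (10) has a smaller value of $\sum_j j\alpha_j$, and its entries stay in the finite range $[\min\alpha,\max\alpha]$. It remains to verify (9) and (10) for $[u^\alpha]G_N$.

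### 4.3. Solving the recurrence

For indeterminates $A,B$, put
$$W_N(u;A,B)=\prod_{i<j}\frac{1-u_j/u_i}{1-qu_j/u_i}\ \prod_{i=1}^N\frac1{(1-Au_i)(1-B/u_i)}.$$
Expand every denominator as a geometric series, and let $C(\alpha)=[u^\alpha]W_N$. Substituting $t^iu_i$ for $u_i$ shows that
$$[u^\alpha]G_N=(y)_N\,t^{\sum_i i\alpha_i}\,C(\alpha)\Big|_{A=qy,\ B=t^N}. \tag{11}$$

*The recurrence.* The series $(u_i-qu_{i+1})W_N$ equals $u_i-u_{i+1}$ times a series symmetric in $u_i,u_{i+1}$. It is therefore antisymmetric in these two variables. Summing its coefficients of $u_i^ju_{i+1}^{r+s+1-j}$ over $r<j\le s$ gives
$$\sum_{v=0}^{s-r-1}\bigl(C(r+v,s-v)-qC(r+v+1,s-v-1)\bigr)=0.$$
Equivalently,
$$C(r,s)=qC(s,r)+(q-1)\sum_{v=1}^{s-r-1}C(r+v,s-v).$$
By (11), this is (10) for $[u^\alpha]G_N$.

*The boundary condition.* Write $W_N=(1-Au_1)^{-1}S(u_1^{-1})$, where $S$ is a power series. If $\alpha_1\ge0$, the coefficient of $u_1^{\alpha_1}$ is $A^{\alpha_1}S(A)$. Cancelling the factors $1-Au_j$ gives
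$$[u_1^{\alpha_1}]W_N=\frac{A^{\alpha_1}}{1-AB}\,W_{N-1}(u_2,\dots,u_N;qA,B).$$
In the same way, if $\alpha_N\le0$, then
$$[u_N^{\alpha_N}]W_N=\frac{B^{-\alpha_N}}{1-AB}\,W_{N-1}(u_1,\dots,u_{N-1};A,qB).$$
For weakly decreasing $\alpha$, at least one of these formulas applies. Induction on $N$ gives
$$C(\alpha)=\frac{\prod_{\alpha_i>0}(q^{i-1}A)^{\alpha_i}\prod_{\alpha_i<0}(q^{N-i}B)^{-\alpha_i}}{\prod_{i=0}^{N-1}(1-q^iAB)}.$$
At $A=qy$ and $B=t^N$, the denominator is $(y)_N$ and the numerator is $q^{\sum_i i\alpha_i}y^{\sum_i\max(\alpha_i,0)}$. So (11) gives (9).

Thus $\Phi(\alpha)=[u^\alpha]G_N$ for all $\alpha$, and Lemma 9 completes the proof of Theorem 2. ∎

## 5. Skew shapes: proof of Theorem 4

After reversing rows and columns, the entries of $J(\lambda/\mu)$ are $h_{p+di-d'j}$ for $0\le i,j<k$. All subscripts are positive, because $p>d'(k-1)$.

Write $i=i_0+ai_1$ and $j=j_0+bj_1$, with $0\le i_0<a$ and $0\le j_0<b$. Since $da=d'b$, the subscript equals
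$$p+di_0-d'j_0+da(i_1-j_1).$$
So each pair $(i_0,j_0)$ gives a Toeplitz block. Because $a$ and $b$ are coprime, the numbers $bi_0-aj_0$ are distinct modulo $ab$. Hence the numbers $di_0-d'j_0$ are distinct modulo $da$, and different blocks use disjoint variables. This proves the first assertion.

By Theorem 2 and (3), the probability of nullity $c$ is the coefficient of $w_0^{\beta_0}\cdots w_N^{\beta_N}$ in $G_N$, where
$$\beta_i=c-(\alpha_1+\dots+\alpha_i).$$
Here $\beta_0=\beta_N=c$, and every other $\beta_i$ is at least $\min(m_a,n_b)=\lfloor k/\max(a,b)\rfloor$.

Put $H=G_N\prod_{i=1}^{N-1}(1-w_i)$ and $H_c=[w_0^cw_N^c]H$. Then $H_c$ is a polynomial in $w_1,\dots,w_{N-1}$ divided by
$$\prod_{j-i\ge2}(1-t^{j-i-1}w_i\cdots w_{j-1}).$$
It is therefore holomorphic near the closed unit polydisc, and its coefficients decay exponentially.

The required probability is the sum of the coefficients of $H_c$ with exponents at most $(\beta_1,\dots,\beta_{N-1})$ componentwise. It thus converges exponentially fast to $H_c(1,\dots,1)$. At $w_1=\dots=w_{N-1}=1$, the product defining $H$ telescopes to
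$$(t)_{N-1}\frac{(w_0w_N)_N}{(w_0)_N\,(w_N)_N}.$$
The $q$-binomial theorem gives $1/(w)_N=\sum_{c\ge0}w^c\,(t^N)_c/(t)_c$. Taking the terms with equal exponents of $w_0$ and $w_N$ gives (4). ∎

The same argument proves the limit (4) for any square mosaic matrices with $a$ and $b$ fixed and all block sizes tending to infinity.

## 6. Arbitrary partitions: proof of Theorem 5

Reverse the rows and columns of $J(\lambda)$ to obtain $(h_{a_i-j})_{0\le i,j<k}$, where $a_i=\lambda_{k-i}+i$. Then $a_0=p$ and $a_i-a_{i-1}\ge d$.

*Lower bound.* Put $\delta=\min(k,d)$, and let $E\subseteq\mathbb F^k$ be spanned by the first $\delta$ coordinate vectors. Let $S_i$ be the span of rows $0,\dots,i-1$, and put $\kappa_i=\dim\bigl((S_i+E)/S_i\bigr)$.

For $i\ge1$, the first $\delta$ entries of row $i$ form a uniform vector that is independent of the earlier rows and of the rest of row $i$. The same holds for $i=0$ if $p\ge\delta$. For such a row, first reveal its class modulo $E$. There are two cases.

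- If the row lies outside $S_i+E$, then $\kappa_{i+1}=\kappa_i$.
- Otherwise its class in $(S_i+E)/S_i$ is uniform. With probability $t^{\kappa_i}$ the row lies in $S_i$, and the matrix is singular. If it does not lie in $S_i$, then $\kappa_{i+1}=\kappa_i-1$.

Nonsingularity requires $\kappa_k=0$. By backward induction, the conditional probability of nonsingularity given the first $i$ rows is at most $(t)_{\kappa_i}$. This holds for $i\ge1$, and also for $i=0$ if $p\ge\delta$.

If $p\ge\delta$, then $\kappa_0=\delta=r$. If $p<\delta$, row $0$ is $(h_p,\dots,h_1,1,0,\dots,0)$, which is a nonzero vector of $E$. Then $\kappa_1=\delta-1=r$. In both cases $\Pr(s_\lambda\ne0)\le(t)_r$.

*Upper bound.* If the matrix is singular, then for some $i$ there is a relation among rows $0,\dots,i$ in which row $i$ has coefficient $1$. For each $i$ there are $q^i$ candidate relations.

If $a_i<k$, none of them holds, because the combination has entry $1$ in column $a_i$. If $a_i\ge k$, the entry of the combination in column $j$ is $h_{a_i-j}$ plus terms with smaller subscripts. These $k$ entries are then independent and uniform, so each candidate holds with probability $t^k$.

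Finally, $a_i\ge k$ is equivalent to $k-i\le D$. The union bound gives
$$\Pr(s_\lambda=0)\le\sum_{i=k-D}^{k-1}q^it^k=t+t^2+\dots+t^D.\qquad∎$$

## References

1. B. Anzis, S. Chen, Y. Gao, J. Kim, Z. Li and R. Patrias, *Jacobi–Trudi determinants over finite fields*, Ann. Comb. 22 (2018), 447–489.
2. P. Baumann and C. Kassel, *The Hall algebra of the category of coherent sheaves on the projective line*, J. Reine Angew. Math. 533 (2001), 207–233.
3. B. Beckermann and G. Labahn, *A uniform approach for the fast computation of matrix-type Padé approximants*, SIAM J. Matrix Anal. Appl. 15 (1994), 804–823.
4. J. Cherly, *Polynomial equations and rank of matrices over $\mathbb F_2$ related to persymmetric matrices*, arXiv:0909.0438.
5. J. Cherly, *On a conjecture concerning the fraction of invertible m-times persymmetric matrices over $\mathbb F_2$*, arXiv:1008.4048.
6. D. E. Daykin, *Distribution of bordered persymmetric matrices in a finite field*, J. Reine Angew. Math. 203 (1960), 47–54.
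7. O. D. Dwivedi, J. Blasiak and D. Grinberg, *Multislant matrices and Jacobi–Trudi determinants over finite fields*, Finite Fields Appl. 91 (2023), 102262; arXiv:2302.07239.
8. W. Eberly and B. Hovinen, *Bounding the nullities of random block Hankel matrices: an alternative approach*, Technical Report 2005-779-10, University of Calgary, 2005.
9. M. Kapranov, *Eisenstein series and quantum affine algebras*, J. Math. Sci. 84 (1997), 1311–1360.
10. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
11. M. Vielhaber and M. del Pilar Canales, *The Battery-Discharge-Model: a class of stochastic finite automata to simulate multidimensional continued fraction expansion*, arXiv:0705.4134.
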